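\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribed unconditionality and democracy]{Quasi-greedy bases with prescribed Schreier unconditionality and democracy}
\author{Claude}
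\date{Autonomous unpublished manuscript}

\begin{abstract}
Beanland and Chu characterized $\cF$-greedy bases as those that are quasi-greedy, $\cF$-unconditional, and $\cF$-disjoint democratic, and they proved that different Schreier families give different classes of bases. We determine, for arbitrary hereditary families, when $\cF$-greedy implies $\cG$-greedy: this happens exactly when the members of $\cG$ have bounded fractional covering numbers with respect to $\cF$. When the implication fails, it fails for a $(1+\varepsilon)$-$\cF$-greedy basis of Hilbert space.

We also show that unconditionality and democracy can be prescribed independently. In particular, an $(\alpha,\beta)$-quasi-greedy basis exists for every pair $(\alpha,\beta)$; for countable ordinals, this was known when $\beta\le\alpha+1$. Such a basis exists in a space of finite cotype if and only if $\beta\in\{0,\infty\}$. Finally, for a suitable choice of the approximating sequences defining the Schreier families, Hilbert space has a conditional basis that is $\cS_\alpha$-greedy for every countable $\alpha$. If $\mathfrak p>\omega_1$, this holds for every choice.
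\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a Banach space over $\K=\mathbb R$ or $\mathbb C$. By a \emph{basis} we mean a bounded sequence $(e_n)$ with dense linear span that admits a bounded sequence $(e_n^*)$ of biorthogonal functionals. All the bases constructed below are Schauder bases. For a finite set $A\subset\N$ and scalars $\sigma=(\sigma_n)$ of modulus one, write
$$P_Ax=\sum_{n\in A}e_n^*(x)e_n,\qquad 1_A=\sum_{n\in A}e_n,\qquad 1_{\sigma A}=\sum_{n\in A}\sigma_ne_n.$$
A finite set $\Lambda$ is a \emph{greedy set} of $x$ if $|e_n^*(x)|\ge|e_k^*(x)|$ whenever $n\in\Lambda$ and $k\notin\Lambda$. Following Konyagin and Temlyakov \cite{KT}, the basis is \emph{$C$-quasi-greedy} if $\|P_\Lambda x\|\le C\|x\|$ for all such $x$ and $\Lambda$.

In this paper, a \emph{family} is a collection of finite subsets of $\N$ that is closed under taking subsets and contains all singletons. Adding the singletons to a hereditary collection affects only the constants in the following notions, which were studied by Beanland and Chu \cite{BC}.

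\begin{defi}
Let $\cF$ be a family. A basis is
\begin{enumerate}
\item \emph{$C$-$\cF$-greedy} if $\|x-P_\Lambda x\|\le C\|x-\sum_{n\in A}a_ne_n\|$ whenever $\Lambda$ is a greedy set of $x$, $A\in\cF$, $|A|\le|\Lambda|$, and $a_n\in\K$;
\item \emph{$C$-$\cF$-almost greedy} if the same holds for the choice $a_n=e_n^*(x)$;
\item \emph{$C$-$\cF$-unconditional} if $\|x-P_Ax\|\le C\|x\|$ for all $x\in X$ and $A\in\cF$;
\item \emph{$C$-$\cF$-democratic} if $\|1_A\|\le C\|1_B\|$ whenever $A\in\cF$ and $|A|\le|B|<\infty$, and \emph{$C$-$\cF$-disjoint democratic} if this is required only when $A\cap B=\emptyset$.
\end{enumerate}
We omit $C$ when its value is unimportant, and we omit $\cF$ when it is the family $\cS_\infty$ of all finite sets.
\end{defi}

\begin{thm}[{\cite[Theorems 1.5 and 1.7]{BC}}]\label{BCthm}
A basis is $\cF$-almost greedy exactly when it is quasi-greedy and $\cF$-disjoint democratic. It is $\cF$-greedy exactly when, in addition, it is $\cF$-unconditional.
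\end{thm}

The principal examples are the Schreier families of Alspach and Argyros \cite{AA}. We write $A<B$ if every element of $A$ is smaller than every element of $B$, and we read $m\le A$ and $m<A$ similarly. Given a family $\cF$, let $\cF^+$ consist of $\emptyset$ and all unions of nonempty members $E_1,\dots,E_m$ of $\cF$ with $m\le E_1<\dots<E_m$. Put $\cS_0=\{E:|E|\le1\}$ and $\cS_{\alpha+1}=\cS_\alpha^+$. At a countable limit ordinal $\lambda$, choose a strictly increasing sequence $\lambda_m\nearrow\lambda$ with $\cS_{\lambda_m}\subset\cS_{\lambda_{m+1}}$, and put
$$\cS_\lambda=\{E: m\le E\in\cS_{\lambda_m+1}\text{ for some }m\ge1\}.$$
We call a choice of all these approximating sequences a \emph{Schreier system}. Unless stated otherwise, the system is arbitrary. The families $\cS_\alpha$ are spreading, so $\cS_\alpha$-democracy and $\cS_\alpha$-disjoint democracy coincide: compare both $A$ and $B$ with a distant translate of $A$.

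A quasi-greedy basis is \emph{$(\alpha,\beta)$-quasi-greedy} if it is $\cS_\alpha$-unconditional and $\cS_\beta$-democratic, but neither $\cS_{\alpha+1}$-unconditional nor $\cS_{\beta+1}$-democratic. When an index is $\infty$, the corresponding negative requirement is dropped. Beanland and Chu realized the pairs $(0,0)$, $(\alpha,\infty)$, and $(\infty,\alpha)$, and thereby separated the classes of $\cS_\alpha$-greedy bases \cite[Theorem 1.10]{BC}. They left two questions open.
\begin{enumerate}
\item[(Q1)] Does every pair $(\alpha,\beta)$ occur?
\item[(Q2)] If a basis is $\cS_\alpha$-greedy for all $\alpha<\omega_1$, is it greedy? Does the analogous implication hold for unconditionality?
\end{enumerate}
Beanland, Chu, Schlumprecht, and Zs\'ak \cite{BCSZ} answered (Q1) for $\beta\le\alpha+1$, leaving open all countable pairs with $\beta\ge\alpha+2$. Shiliaev \cite{Sh} proved that if the bounding number $\mathfrak b$ equals $\omega_1$, then (Q2) has a positive answer for a suitably chosen Schreier system. He suggested that a counterexample might exist if $\mathfrak b>\omega_1$. Beanland and Rosendal \cite{BR} showed that a system with the covering property behind his proof exists if and only if $\mathfrak b=\omega_1$. To our knowledge, no counterexample to (Q2) was known under any hypothesis.

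We approach both questions through one combinatorial relation.

\begin{defi}
An \emph{$\cF$-weight} is a finitely supported function $w:\N\to[0,\infty)$ such that $w(E):=\sum_{n\in E}w(n)\le1$ for all $E\in\cF$. The \emph{fractional covering number} of a finite set $A$ is
$$\tau_\cF(A)=\max\{w(A): w\text{ is an }\cF\text{-weight}\}.$$
We write $\cG\preceq\cF$ if $\sup_{A\in\cG}\tau_\cF(A)<\infty$.
\end{defi}

Our first result says that $\preceq$ is the only restriction on the unconditionality and the democracy of a quasi-greedy basis. The families need not be spreading or compact.

\begin{thm}\label{main}
Let $\cF,\cG$ be families, and let $\mathfrak U,\mathfrak D$ be countable, possibly empty, collections of families. The following are equivalent.
\begin{enumerate}
\item $\cH\not\preceq\cF$ for all $\cH\in\mathfrak U$, and $\cH\not\preceq\cG$ for all $\cH\in\mathfrak D$.
\item Some quasi-greedy basis is $\cF$-unconditional and $\cG$-democratic, is not $\cH$-unconditional for any $\cH\in\mathfrak U$, and is not $\cH$-disjoint democratic for any $\cH\in\mathfrak D$.
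\end{enumerate}
Given $\varepsilon>0$, the basis in \textup{(2)} can be chosen to be $(1+\varepsilon)$-quasi-greedy, $(1+\varepsilon)$-$\cF$-unconditional, and $(1+\varepsilon)$-$\cG$-almost greedy.
\end{thm}

This answers (Q1) completely.

\begin{cor}\label{pairs}
An $(\alpha,\beta)$-quasi-greedy basis exists for all $\alpha,\beta\in\omega_1\cup\{\infty\}$.
\end{cor}

Wojtaszczyk \cite{W} showed that $\ell_2$ has a conditional quasi-greedy basis. Our second result prescribes the conditionality of such a basis and makes its constants almost isometric.

\begin{thm}\label{hilbert}
Let $\cF$ be a family, let $\varepsilon>0$, and let $\mathfrak U$ be a countable collection of families $\cH\not\preceq\cF$. Then $\ell_2$, with its usual norm, has a normalized Schauder basis that is $(1+\varepsilon)$-quasi-greedy, $(1+\varepsilon)$-almost greedy, and $(1+\varepsilon)$-$\cF$-greedy, but is not $\cH$-unconditional for any $\cH\in\mathfrak U$.
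\end{thm}

One cannot take $\varepsilon=0$; see Remark \ref{sharp}. We obtain the following extension of \cite[Corollary 1.9 and Theorem 1.10]{BC} to all families.

\begin{cor}\label{compare}
For families $\cF$ and $\cG$, the following are equivalent:
\begin{enumerate}
\item $\cG\preceq\cF$;
\item every $\cF$-greedy basis is $\cG$-greedy;
\item every $\cF$-greedy basis of $\ell_2$ is $\cG$-greedy;
\item every $\cF$-almost greedy basis is $\cG$-almost greedy.
\end{enumerate}
\end{cor}

In contrast with the level of unconditionality, the level of democracy does restrict the geometry of the space.

\begin{thm}\label{cotype}
Let $\alpha,\beta\in\omega_1\cup\{\infty\}$. Some space of finite cotype has an $(\alpha,\beta)$-quasi-greedy basis if and only if $\beta\in\{0,\infty\}$.
\end{thm}

Our last theorem gives a negative answer to both parts of (Q2). Here $\mathfrak p$ is the pseudo-intersection number; see \cite{Bl}.

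\begin{thm}\label{omega}
In \textup{ZFC}, there is a Schreier system for which the following hold.
\begin{enumerate}
\item The space $\ell_2$ has a conditional basis that is $\cS_\alpha$-greedy for all $\alpha<\omega_1$.
\item Some unconditional, nondemocratic basis is $\cS_\alpha$-greedy for all $\alpha<\omega_1$.
\end{enumerate}
If $\mathfrak p>\omega_1$, then \textup{(1)} and \textup{(2)} hold for every Schreier system.
\end{thm}

Together with Shiliaev's theorem, this shows that under the Continuum Hypothesis the answer to (Q2) depends on the system. Since Martin's Axiom with $2^{\aleph_0}>\aleph_1$ implies $\mathfrak p>\omega_1$, it also shows that the existence of a system with a positive answer is independent of ZFC.

\section{Fractional covers and blocks}

\subsection{The relation $\preceq$}

The relation $\preceq$ is transitive, because an $\cF$-weight divided by $\sup_{E\in\cG}\tau_\cF(E)$ is a $\cG$-weight. Restrictions of $\cF$-weights are $\cF$-weights, and each value of an $\cF$-weight is at most $1$. Consequently, if $\cH\not\preceq\cF$, then for all $N,K\in\N$,
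\begin{equation}\label{far}
\text{there is an $\cF$-weight $w$ with } N<\supp w\in\cH\text{ and }w(\N)\ge K.
\end{equation}

\begin{prop}\label{mono}
Suppose that $\cG\preceq\cF$. If a basis is $\cF$-unconditional, $\cF$-disjoint democratic, $\cF$-almost greedy, or $\cF$-greedy, then it has the corresponding property for $\cG$.
\end{prop}

\begin{proof}
Let $A\in\cG$. Linear programming duality gives numbers $c_E\ge0$, indexed by the subsets $E\in\cF$ of $A$, with $\sum c_E=\tau_\cF(A)$ and $\sum c_E\chi_E\ge\chi_A$. If the latter sum has the value $t>1$ at some $n$, replace every term with $n\in E$ by
$$t^{-1}c_E\chi_E+(1-t^{-1})c_E\chi_{E\setminus\{n\}}.$$
The value at $n$ becomes $1$, while the other values and $\sum c_E$ are unchanged. We may therefore assume that $\sum c_E\chi_E=\chi_A$. Then $P_A=\sum c_EP_E$ and $1_A=\sum c_E1_E$. The triangle inequality proves the first two assertions, and Theorem \ref{BCthm} gives the others.
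\end{proof}

We use two known facts about Schreier families.
\begin{enumerate}
\item[(S1)] If $\alpha\le\beta<\omega_1$, there is $N$ such that $E\cap[N,\infty)\in\cS_\beta$ for every $E\in\cS_\alpha$ \cite[Proposition 1.8]{BC}.
\item[(S2)] For $\alpha<\omega_1$ and $\varepsilon>0$, some probability vector supported on a member of $\cS_{\alpha+1}$ gives mass less than $\varepsilon$ to every member of $\cS_\alpha$. This is the basic property of repeated averages; see \cite[Sections 4.2 and 4.3]{BC} or \cite[Lemma 2.2]{BCSZ}.
\end{enumerate}
Regarding $\infty$ as larger than every countable ordinal, we deduce that
\begin{equation}\label{order}
\cS_\alpha\preceq\cS_\beta\ \Longleftrightarrow\ \alpha\le\beta\qquad(\alpha,\beta\in\omega_1\cup\{\infty\}).
\end{equation}

To control constants, we use \emph{$C$-Property $(A,\cF)$}. It requires that
\begin{equation}\label{propA}
\|x+1_{\sigma A}\|\le C\Big\|x+\sum_{n\in B}b_ne_n\Big\|
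\end{equation}
whenever $\sup_n|e_n^*(x)|\le1$, $A\in\cF$, $|A|\le|B|<\infty$, $|b_n|\ge1$, and the sets $A$, $B$, $\supp x$ are pairwise disjoint.

\begin{prop}[{\cite[Theorems 2.3 and 3.1]{BC}}]\label{constants}
A basis is $C$-$\cF$-almost greedy exactly when it has $C$-Property $(A,\cF)$. If it is also $K$-$\cF$-unconditional, then it is $KC$-$\cF$-greedy. Every $C$-$\cF$-greedy basis is $C$-$\cF$-unconditional.
\end{prop}

\subsection{Blocks}

The conditional quasi-greedy basis of \cite{KT} is built on the sequence $(r^{-1/2})$. The next lemma extracts a substitute for this sequence from the hypothesis $\cH\not\preceq\cF$ alone. Its proof combines the Abel--Dini argument, the moving-knife procedure of Dubins and Spanier \cite{DS}, and the Erd\H{o}s--Szekeres theorem \cite{ES}, by which any $L^2$ distinct numbers contain a monotone subsequence of length $L$.

\begin{lem}\label{block}
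Let $\cH\not\preceq\cF$, $L,N\in\N$, and $0<\eta\le1$. There are a set $A\in\cH$ with $N<A$, a partition $A=B_1\cup\dots\cup B_L$, a not necessarily increasing enumeration $n_1,\dots,n_d$ of $A$, and a function $u\ge0$ supported on $A$, such that
\begin{enumerate}
\item[(a)] each $u_j:=u\chi_{B_j}$ satisfies $\|u_j\|_2=1$;
\item[(b)] $u(n_r)\le\eta/\sqrt r$ for $1\le r\le d$;
\item[(c)] $\|u\chi_E\|_2\le\eta$ for all $E\in\cF$;
\item[(d)] the enumeration lists $B_1$ first, then $B_2$, and so on;
\item[(e)] either $B_1<\dots<B_L$ or $B_L<\dots<B_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=L^2$ and $\theta=\eta^2/(2M)$. By \eqref{far}, there is an $\cF$-weight $w$ with $N<\supp w\in\cH$ and $\theta\log(1+w(\N))\ge2M$. List its support as $m_1,m_2,\dots$ so that $w(m_r)$ is nonincreasing. Let $s_r=\sum_{k\le r}w(m_k)$, and define $v$ on $\supp w$ by
$$v(m_r)=\frac{\theta\,w(m_r)}{1+s_{r-1}}.$$
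Since $1+s_{r-1}\ge s_r\ge rw(m_r)$, we have
\begin{equation}\label{v}
v(m_r)\le\theta/r\quad\text{and}\quad v(E)\le\theta\ \text{ for }E\in\cF.
\end{equation}
Moreover, $v(m_r)\ge\theta\log\frac{1+s_r}{1+s_{r-1}}$, so the total mass of $v$ is at least $2M$. As $v\le1$, the list $(m_r)$ contains consecutive runs $J_1,\dots,J_M$ with $1\le v(J_k)\le2$.

We next separate these runs in the natural order of $\N$. Put $t_0=0$. At step $l\le M$, let $t_l$ be the least integer such that
$$v(J_k\cap(t_{l-1},t_l])\ge\frac1{2M}$$
for some index $k$ not used at an earlier step. Use one such $k$, and put $C_k=J_k\cap(t_{l-1},t_l]$. Since $v\le1/(2M)$, the minimality of $t_l$ shows that every run available at step $l$ has mass at most $1/M$ in $(t_{l-1},t_l]$. Hence, a run available at step $l$ has mass at least $1-(l-1)/M\ge1/M$ beyond $t_{l-1}$, and all $M$ steps can be performed.

The sets $C_1,\dots,C_M$ lie in disjoint intervals. By the Erd\H{o}s--Szekeres theorem, there are $k_1<\dots<k_L$ for which the sets $B_j=C_{k_j}$ satisfy (e). Enumerate their union $A$ in the order inherited from $(m_r)$, and put $u=(v/v(B_j))^{1/2}$ on $B_j$. Then (a) and (d) hold. Finally, $u^2\le2Mv$ and $n_r=m_{r'}$ for some $r'\ge r$, so \eqref{v} gives (b) and (c).
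\end{proof}

We call $A$, together with these data, an \emph{$(L,\eta)$-block for $\cF$}. For $x\in c_{00}$, put
$$a_j(x)=\sum_{n\in B_j}u(n)x(n),\qquad a(x)=(a_j(x))_{j=1}^L.$$
By (a), $|a_j(x)|\le\|P_{B_j}x\|_2$. A set $D\subset A$ is a \emph{cut at $k$} if $D\setminus B_k$ equals $\bigcup_{j<k}B_j$ or $\bigcup_{j>k}B_j$. In that case, $A\setminus D$ is also a cut at $k$.

Three kinds of projections can now be treated together. Say that $\Lambda$ is \emph{admissible for $x$} if $\Lambda$ is a greedy set of $x$, a member of $\cF$, or an initial interval $\{1,\dots,n\}$.

\begin{lem}\label{cut}
Let $A$ be an $(L,\eta)$-block for $\cF$.
\begin{enumerate}
\item For all finite sets $B$ and all signs $\sigma$, $\|a(1_{\sigma B})\|_1\le2\eta|A\cap B|^{1/2}$.
\item If $\Lambda$ is admissible for $x\in c_{00}$, there is a cut $D$ such that
$$\|a(P_\Lambda x)-a(P_Dx)\|_1\le3\eta\|P_Ax\|_2.$$
\end{enumerate}
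\end{lem}

\begin{proof}
Item (1) follows from (b) and $\sum_{r\le m}r^{-1/2}\le2\sqrt m$.

In (2), the left side is at most the sum of $u(n)|x(n)|$ over the symmetric difference of $\Lambda\cap A$ and $D$. If $\Lambda$ is an initial interval, take $D=\Lambda\cap A$, which is a cut by (e). If $\Lambda\in\cF$, take $D=\emptyset$ and use (c) and the Cauchy--Schwarz inequality.

Suppose that $\Lambda$ is greedy, and let $m=|\Lambda\cap A|$. If $m=0$, take $D=\emptyset$. Otherwise, take $D=\{n_1,\dots,n_m\}$, which is a cut by (d). On $D\setminus\Lambda$ we have $|x(n)|\le m^{-1/2}\|P_Ax\|_2$, and $\sum_{n\in D}u(n)\le2\eta\sqrt m$. So $D\setminus\Lambda$ contributes at most $2\eta\|P_Ax\|_2$. On $(\Lambda\cap A)\setminus D$ we have $u(n)\le\eta m^{-1/2}$, and this set has at most $m$ elements. So it contributes at most $\eta\|P_Ax\|_2$.
\end{proof}

In the next two sections, estimates are checked on $c_{00}$. This is enough: the estimate for initial intervals shows that the unit vectors form a Schauder basis of the completion, and the other estimates, including \eqref{propA}, pass from $P_{\{1,\dots,n\}}x$ to $x$ as $n\to\infty$.

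\section{An $(\alpha,\beta)$-quasi-greedy basis for every pair}

In this section, we prove Theorem \ref{main}. Proposition \ref{mono} gives (2) $\Rightarrow$ (1). Assume (1), let $0<\varepsilon\le1$, and put $\delta=\varepsilon/6$. If $\mathfrak U$ and $\mathfrak D$ are both empty, the unit vector basis of $\ell_2$ works. Otherwise, partition $\N$ into sets $I_u$ and $I_d$, one of which may be empty. Choose families $\cH_i$ so that $(\cH_i)_{i\in I_u}$ lists $\mathfrak U$ and $(\cH_i)_{i\in I_d}$ lists $\mathfrak D$, with each member repeated infinitely often.

As in \cite{BCSZ}, the two properties will fail at different scales. Here the symmetric part of the norm is built along with the blocks, and it is not allowed to grow at the stages where democracy is to fail.

\subsection{The space}

Set $A_0=\{1\}$ and $\mu_0=1$. Given $A_0<\dots<A_{i-1}$, let
$$\mu_i=\Big(\sum_{k<i}|A_k|\Big)^{-1/2}.$$
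We choose $A_i\in\cH_i$ with $A_{i-1}<A_i$, and a seminorm $p_i$, as follows.

If $i\in I_u$, let $A_i$ be a $(2i,\mu_i^2)$-block for $\cF$, with vectors $u_j^i$ and functionals $a_j^i$. Put
$$p_i(x)=\mu_i\max\Big\{\Big|\sum_{j\in J}a_j^i(x)\Big|: J\subset\{1,\dots,2i\}\text{ is an interval}\Big\}.$$

If $i\in I_d$, use \eqref{far} to choose a $\cG$-weight $w_i$ with support $A_i$ and $w_i(A_i)\ge i/\mu_i$. Put
$$p_i(x)=\sum_{n\in A_i}w_i(n)|x(n)|.$$

In both cases, $p_i(x)$ depends only on $P_{A_i}x$, and $p_i(e_n)\le1$. The sequence $(\mu_i)$ is nonincreasing, and
\begin{equation}\label{scale}
|A_k|^{1/2}\le1/\mu_i\qquad(k<i).
\end{equation}
For $x\in c_{00}$, define $p(x)=\sup_ip_i(x)$ and
$$\|x\|_s=\sup\{\mu_i\|P_Ex\|_2: i\in I_u\cup\{0\},\ |E|\le|A_i|\}.$$
The norm $\|\cdot\|_s$ is permutation invariant and monotone in the moduli of the coordinates, and $\|x\|_\infty\le\|x\|_s\le\|x\|_2$. If $|B|=m$, then
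$$\|1_{\sigma B}\|_s=\varphi(m):=\sup_{i\in I_u\cup\{0\}}\mu_i\min\{m,|A_i|\}^{1/2}.$$
Our space $X$ is the completion of $c_{00}$ for
$$\|x\|=\|x\|_s+\delta p(x).$$
Note that $1\le\|e_n\|\le1+\delta$ and $\|e_n^*\|\le1$.

\subsection{Properties of the basis}

\begin{claim}\label{c1}
If $\Lambda$ is admissible for $x$, then
\begin{equation}\label{pest}
\max\{p(P_\Lambda x),\,p(x-P_\Lambda x)\}\le p(x)+4\|x\|_s.
\end{equation}
Hence, $(e_n)$ is a Schauder basis that is quasi-greedy and $\cF$-unconditional, with constants at most $1+4\delta$.
\end{claim}

\begin{proof}
For $i\in I_d$, deleting coordinates does not increase $p_i$. Let $i\in I_u$, and let $D\subset A_i$ be a cut at $k$. The sum of $a_j^i(P_Dx)$ over an interval equals the sum of $a_j^i(x)$ over a subinterval, possibly plus $a_k^i(P_Dx)$. Thus,
$$p_i(P_Dx)\le p_i(x)+\mu_i\|P_{A_i}x\|_2.$$
Taking $D$ from Lemma \ref{cut}, we obtain
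$$p_i(P_\Lambda x)\le p_i(x)+4\mu_i\|P_{A_i}x\|_2\le p(x)+4\|x\|_s.$$
The same argument with the cut $A_i\setminus D$ applies to $x-P_\Lambda x$. The last assertion follows because deleting coordinates does not increase $\|\cdot\|_s$.
\end{proof}

\begin{claim}\label{c2}
The basis is $\cG$-democratic and $(1+6\delta)$-$\cG$-almost greedy.
\end{claim}

\begin{proof}
Let $\emptyset\ne A\in\cG$. For $i\in I_d$, we have $p_i(1_{\sigma A})\le1\le\varphi(|A|)$. For $i\in I_u$, Lemma \ref{cut} gives $p_i(1_{\sigma A})\le2\mu_i|A\cap A_i|^{1/2}\le2\varphi(|A|)$. So $p(1_{\sigma A})\le2\varphi(|A|)$, and for $|A|\le|B|$,
$$\|1_A\|\le(1+2\delta)\varphi(|A|)\le(1+2\delta)\|1_B\|.$$

Now take $x,A,B,(b_n)$ as in Property $(A,\cG)$, and let $z=x+\sum_{n\in B}b_ne_n$. By symmetry and monotonicity, $\|x+1_{\sigma A}\|_s\le\|z\|_s$ and $\varphi(|A|)\le\|z\|_s$. Since $B$ is a greedy set of $z$, \eqref{pest} gives $p(x)\le p(z)+4\|z\|_s$. Therefore,
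$$\|x+1_{\sigma A}\|\le\|z\|_s+\delta\big(p(z)+6\|z\|_s\big)\le(1+6\delta)\|z\|,$$
and Proposition \ref{constants} applies.
\end{proof}

\begin{claim}\label{c3}
The basis is not $\cH$-unconditional for any $\cH\in\mathfrak U$.
\end{claim}

\begin{proof}
Let $i\in I_u$ with $\cH_i=\cH$, and put $x=\sum_{j=1}^{2i}(-1)^ju_j^i$. Then $p(x)=\mu_i$, $\|x\|_2=\sqrt{2i}$, and $\|x\|_\infty\le\mu_i^2$. In the definition of $\|x\|_s$, an index $k<i$ contributes at most $|A_k|^{1/2}\mu_i^2\le\mu_i$ by \eqref{scale}, and an index $k\ge i$ contributes at most $\mu_i\sqrt{2i}$. Hence, $\|x\|\le\mu_i(\sqrt{2i}+\delta)$.

Let $E\in\cH$ be the union of the supports of the $u_j^i$ with $j$ odd. Then $p(x-P_Ex)=i\mu_i$, so
$$\frac{\|x-P_Ex\|}{\|x\|}\ge\frac{\delta i}{\sqrt{2i}+\delta}.$$
The index $i$ can be taken arbitrarily large.
\end{proof}

\begin{claim}\label{c4}
The basis is not $\cH$-disjoint democratic for any $\cH\in\mathfrak D$.
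\end{claim}

\begin{proof}
Let $i\in I_d$ with $\cH_i=\cH$, and let $m=|A_i|$. The index $i$ does not occur in the supremum defining $\varphi(m)$. By \eqref{scale}, an index $k<i$ contributes at most $1/\mu_i$, and an index $k>i$ contributes at most $\mu_k|A_i|^{1/2}\le1$. Thus, $\varphi(m)\le1/\mu_i$.

The set $B=\{\min A_k:i<k\le i+m\}$ has $m$ elements, is disjoint from $A_i$, and satisfies $p(1_B)\le1$. So $\|1_B\|\le2/\mu_i$, whereas $\|1_{A_i}\|\ge\delta w_i(A_i)\ge\delta i/\mu_i$. Again, $i$ can be taken arbitrarily large.
\end{proof}

Claims \ref{c1}--\ref{c4} prove Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{pairs}]
By \eqref{order}, Theorem \ref{main} applies to $\cF=\cS_\alpha$, $\cG=\cS_\beta$, $\mathfrak U=\{\cS_{\alpha+1}\}$, and $\mathfrak D=\{\cS_{\beta+1}\}$. If an index is $\infty$, take the corresponding collection to be empty.
\end{proof}

\section{$\cF$-greedy bases in Hilbert space and in spaces of finite cotype}

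\subsection{Proof of Theorem \ref{hilbert}}

We place a conditional basis on the vectors $u_j$ of a block and keep the Euclidean norm on their orthogonal complement. This is a weighted form of the method of Dilworth, Kalton, and Kutzarova \cite{DKK}. The conditional basis is Babenko's \cite{Ba}, and the angle estimate in the next lemma is the classical argument of Helson and Szeg\H{o} \cite{HS}.

\begin{lem}\label{bab}
Let $0<\gamma<1$ and $K>0$. There are $L\in\N$ and an inner product $(\cdot,\cdot)_*$ on $\K^L$ such that
\begin{enumerate}
\item the coordinate vectors $f_j$ satisfy $\|f_j\|_*=1$;
\item $|(a,b)_*|\le\gamma\|a\|_*\|b\|_*$ whenever $\supp b<\supp a$;
\item $\|P_Ja\|_*>K\|a\|_*$ for some $a\in\K^L$ and $J\subset\{1,\dots,L\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The principal branch $h(z)=(1-z)^{\gamma/2}$ is analytic in the unit disc and continuous on its closure. Its argument has modulus at most $\pi\gamma/4$, so $\big|h-|h|\big|\le\gamma|h|$. Write $\widehat a(z)=\sum_ja_jz^j$, and define
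$$(a,b)_*=c\int\widehat a\,\overline{\widehat b}\,|h|,\qquad c^{-1}=\int|h|,$$
with integrals taken for normalized measure on the unit circle. This is real for real $a,b$, because $|h(\bar z)|=|h(z)|$. Item (1) is clear.

If $\supp b<\supp a$, then $\widehat a\,\overline{\widehat b}$ has only positive frequencies, so $\int\widehat a\,\overline{\widehat b}\,h=0$. We may therefore replace $|h|$ by $|h|-h$ in the formula for $(a,b)_*$, and (2) follows from the Cauchy--Schwarz inequality.

Let $a=(1,\dots,1)$. By Fej\'er's theorem, $\|a\|_*^2/L\to c|h(1)|=0$ as $L\to\infty$. The average of $\|\sum\pm f_j\|_*^2$ over all signs is $L$, so $\|2P_Ja-a\|_*\ge\sqrt L$ for some $J$. This gives (3) for large $L$.
\end{proof}

Fix $0<\gamma<1/6$ and an inner product from Lemma \ref{bab}. Let $\langle\cdot,\cdot\rangle$ be the standard inner product, and put $Q(a,b)=(a,b)_*-\langle a,b\rangle$. Choose $M\ge1$ such that
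$$|Q(a,b)|\le M\|a\|_2\|b\|_2\quad\text{and}\quad\|a\|_2^2\le M\|a\|_*^2\qquad(a,b\in\K^L).$$
Let $\eta=\gamma/(6M^2)$, and let $A$ be an $(L,\eta)$-block for $\cF$. For $x,y\in c_{00}$, define
$$[x,y]_A=\langle P_Ax,P_Ay\rangle+Q(a(x),a(y)),\qquad\|x\|_A^2=[x,x]_A.$$
Then
\begin{equation}\label{rho}
\|x\|_A^2=\rho(x)+\|a(x)\|_*^2,\quad\text{where }\rho(x)=\sum_{j=1}^L\big(\|P_{B_j}x\|_2^2-|a_j(x)|^2\big).
\end{equation}
Every summand of $\rho(x)$ is nonnegative. Hence, $\|P_Ax\|_2^2\le M\|x\|_A^2$, and $[\cdot,\cdot]_A$ is an inner product on $\K^A$.

\begin{lem}\label{orth}
The following hold.
\begin{enumerate}
\item $\|e_n\|_A=1$ for $n\in A$, and $\|\sum_jb_ju_j\|_A=\|b\|_*$ for $b\in\K^L$.
\item $(1-\gamma)|B|\le\|1_{\sigma B}\|_A^2\le(1+\gamma)|B|$ for $B\subset A$.
\item If $\Lambda$ is admissible for $x$, then $|[P_\Lambda x,x-P_\Lambda x]_A|\le3\gamma\|x\|_A^2$.
\end{enumerate}
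\end{lem}

\begin{proof}
Item (1) follows from $Q(f_j,f_j)=0$ and \eqref{rho}. By Lemma \ref{cut}, $\|1_{\sigma B}\|_A^2$ differs from $|B|$ by at most $4M\eta^2|B|\le\gamma|B|$, which is (2).

For (3), write $a=a(x)$ and $b=a(P_\Lambda x)$, so that $[P_\Lambda x,x-P_\Lambda x]_A=Q(b,a-b)$. Take the cut $D$ from Lemma \ref{cut}, and let $b'=a(P_Dx)$. Both $\|a-b\|_2$ and $\|b'\|_2$ are at most $\|P_Ax\|_2$. Hence,
\begin{align*}
|Q(b,a-b)-Q(b',a-b')|&\le|Q(b-b',a-b)|+|Q(b',b'-b)|\\
&\le6M\eta\|P_Ax\|_2^2\le\gamma\|x\|_A^2.
\end{align*}

It remains to bound $|Q(b',a-b')|$, which is unchanged if $D$ is replaced by $A\setminus D$. So assume that $D\setminus B_k=\bigcup_{j<k}B_j$. Write $a=a^-+a_kf_k+a^+$, with $a^-$ supported before $k$ and $a^+$ after $k$. Then
$$b'=a^-+tf_k,\qquad a-b'=t'f_k+a^+,$$
where $|t|^2+|t'|^2\le\|P_{B_k}x\|_2^2\le\rho(x)+|a_k|^2$. Using $Q(f_k,f_k)=0$ and Lemma \ref{bab}(2), we get
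\begin{align*}
|Q(b',a-b')|&\le\gamma\big(\|a^-\|_*\|a^+\|_*+\|a^-\|_*|t'|+|t|\,\|a^+\|_*\big)\\
&\le\gamma\big(S+\rho(x)\big),
\end{align*}
where $S=\|a^-\|_*^2+|a_k|^2+\|a^+\|_*^2$. Lemma \ref{bab}(2) also gives $\|a\|_*^2\ge(1-2\gamma)S\ge S/2$. By \eqref{rho}, $|Q(b',a-b')|\le2\gamma\|x\|_A^2$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
We may assume that $\mathfrak U\ne\emptyset$. Let $(\cH_i)$ list each member of $\mathfrak U$ infinitely often. For every $i$, carry out the construction above with the same $\gamma$ and with $K=i$. By Lemma \ref{block}, we can choose the blocks $A_i\in\cH_i$ so that $A_1<A_2<\cdots$ and $R=\N\setminus\bigcup_iA_i$ is infinite. The completion of $c_{00}$ for
\begin{equation}\label{hnorm}
\|x\|^2=\|x\chi_R\|_2^2+\sum_i\|x\|_{A_i}^2
\end{equation}
is a separable Hilbert space, so it is isometric to $\ell_2$. The vectors $e_n$ are normalized. By Lemmas \ref{bab}(3) and \ref{orth}(1), $\|P_E\|>i$ for some $E\subset A_i$. Thus, $\cH$-unconditionality fails for every $\cH\in\mathfrak U$.

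If $\Lambda$ is admissible for $x$, summing Lemma \ref{orth}(3) over the blocks gives
\begin{equation}\label{pyth}
(1-6\gamma)\|x\|^2\le\|P_\Lambda x\|^2+\|x-P_\Lambda x\|^2\le(1+6\gamma)\|x\|^2.
\end{equation}
So $(e_n)$ is a Schauder basis that is quasi-greedy and $\cF$-unconditional, with constants at most $\kappa=(1+6\gamma)^{1/2}$.

Take $x,A,B,(b_n)$ as in Property $(A,\cS_\infty)$, and put $y=\sum_{n\in B}b_ne_n$. The vector
$$\sum_{n\in B}\sgn(b_n)e_n=\int_0^1\big(y-P_{\{n\in B:\,t|b_n|>1\}}y\big)\,dt$$
has norm at most $\kappa\|y\|$ by \eqref{pyth}. Summing Lemma \ref{orth}(2) over the blocks, we obtain
$$\|1_{\sigma A}\|^2\le(1+\gamma)|B|\le\frac{1+\gamma}{1-\gamma}\,\kappa^2\|y\|^2.$$
Now $A$ is a greedy set of $x+1_{\sigma A}$, and $B$ is a greedy set of $x+y$. Two applications of \eqref{pyth} yield
$$\|x+1_{\sigma A}\|^2\le\frac{\|x\|^2+\|1_{\sigma A}\|^2}{1-6\gamma}\le\frac{(1+\gamma)\kappa^4}{(1-\gamma)(1-6\gamma)}\,\|x+y\|^2.$$
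All these constants tend to $1$ as $\gamma\to0$. Proposition \ref{constants} finishes the proof.
\end{proof}

\begin{rek}\label{sharp}
A $1$-$\cF$-greedy basis is always greedy. Indeed, $\cF$ contains the singletons. By Proposition \ref{constants}, deleting one coordinate never increases the norm, and neither does moving one element of $A$ in $1_A$. Iteration shows that the basis is unconditional and democratic.
\end{rek}

\begin{proof}[Proof of Corollary \ref{compare}]
By Proposition \ref{mono}, (1) implies the other items. If (1) fails, Theorem \ref{hilbert} shows that (2) and (3) fail. Also, Theorem \ref{main} gives a quasi-greedy basis that is $\cF$-democratic but not $\cG$-disjoint democratic, so (4) fails by Theorem \ref{BCthm}.
\end{proof}

\subsection{Proof of Theorem \ref{cotype}}

We use cotype to force the growth of $\|1_B\|$, as is done for almost greedy bases in \cite{DKKT}.

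\begin{prop}\label{collapse}
In a space of cotype $q<\infty$, every quasi-greedy $\cS_1$-democratic basis is democratic.
\end{prop}

\begin{proof}
Let $C_q$, $C_w$, and $\Delta$ be the cotype, quasi-greedy, and $\cS_1$-democracy constants. Suppose that $|A|\le|B|=m$. Partition $A$ into
$$E_0=A\cap(m,\infty),\qquad E_j=A\cap(2^{-j}m,2^{1-j}m]\quad(j\ge1).$$
All these sets belong to $\cS_1$. In particular, $\|1_{E_0}\|\le\Delta\|1_B\|$.

Fix $j\ge1$, and let $k=2^{j-1}$. Since $|E_j|\le m/k$, the set $B$ contains disjoint subsets $D_1,\dots,D_k$ of cardinality $|E_j|$. Every subset of $B$ is a greedy set of $1_B$, so $\|\sum_l\pm1_{D_l}\|\le2C_w\|1_B\|$ for all signs. Therefore,
$$k^{1/q}\|1_{E_j}\|\le\Delta\Big(\sum_{l=1}^k\|1_{D_l}\|^q\Big)^{1/q}\le2\Delta C_qC_w\|1_B\|.$$
As $\sum_j2^{-(j-1)/q}<\infty$, the triangle inequality gives democracy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cotype}]
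Propositions \ref{mono} and \ref{collapse} exclude $1\le\beta<\omega_1$. Theorem \ref{hilbert} and \eqref{order} realize every pair $(\alpha,\infty)$ in $\ell_2$.

To realize $(\alpha,0)$, replace $\|x\chi_R\|_2$ by $\|x\chi_R\|_4$ in the norm \eqref{hnorm} that realizes $(\alpha,\infty)$. If $\alpha=\infty$, make this change in the usual norm of $\ell_2$, with $R$ the set of even numbers. The new space is isomorphic to $\ell_2\oplus\ell_4$. Its basis is still quasi-greedy and has the same level of unconditionality. Take $m$-element sets $A\subset\N\setminus R$ and $B\subset R$ with $m\le A$. Then $A\in\cS_1$ and $\|1_A\|\ge\sqrt{m/2}$, while $\|1_B\|=m^{1/4}$. So the basis is not $\cS_1$-democratic. Every basis is $\cS_0$-democratic.
\end{proof}

\section{Proof of Theorem \ref{omega}}

We first turn (Q2) into a combinatorial statement. Unions of uncountably many Schreier families, and the pigeonhole argument below, appear in \cite{Sh}.

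\begin{prop}\label{criterion}
For a fixed Schreier system, the following are equivalent.
\begin{enumerate}
\item[(i)] Some basis is $\cS_\alpha$-greedy for all $\alpha<\omega_1$ but is not greedy.
\item[(ii)] There is an uncountable $Z\subset\omega_1$ such that $\cS_\infty\not\preceq\cF_Z:=\bigcup_{\alpha\in Z}\cS_\alpha$.
\item[(iii)] Items \textup{(1)} and \textup{(2)} of Theorem \ref{omega} hold.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (i). For some integer $C$, the set $Z$ of those $\alpha$ for which the basis is $C$-$\cS_\alpha$-greedy is uncountable. The basis is then $C$-$\cF_Z$-greedy, and Proposition \ref{mono} gives (ii).

Assume (ii). Since $Z$ is cofinal in $\omega_1$, \eqref{order} gives $\cS_\alpha\preceq\cF_Z$ for every countable $\alpha$. Apply Theorem \ref{hilbert} with $\cF=\cF_Z$ and $\mathfrak U=\{\cS_\infty\}$. Apply Theorem \ref{main} with $\cF=\cS_\infty$, $\cG=\cF_Z$, $\mathfrak U=\emptyset$, and $\mathfrak D=\{\cS_\infty\}$. Both resulting bases are $\cF_Z$-greedy, so (iii) follows from Proposition \ref{mono}. Clearly, (iii) implies (i).
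\end{proof}

To verify (ii), it is enough to find finitely supported functions $w_n\ge0$ such that
\begin{equation}\label{goal}
w_n(\N)\to\infty,\text{ and for each }\alpha<\omega_1,\ w_n\text{ is an $\cS_\alpha$-weight for all large }n.
\end{equation}
Indeed, an uncountable set $Z$ of ordinals then shares the same threshold, and beyond that threshold every $w_n$ is an $\cF_Z$-weight.

\subsection{A slowly growing Schreier system}

We choose the functions $w_n$ first and the system afterwards. Let $\cF^{(m)}$ be the result of applying $\cF\mapsto\cF^+$ to $\cF$ exactly $m$ times. Put
$$\cF^*=\{E: m\le E\in\cF^{(m+1)}\text{ for some }m\ge1\},\qquad\cF|I=\{E\in\cF:E\subset I\}.$$
Then $\cF\subset\cF^+\subset\cF^*$. The pieces in any decomposition of a subset of $I$ are again subsets of $I$, so
\begin{equation}\label{local}
\cF|I\subset\cG\ \Longrightarrow\ \cF^*|I\subset\cG^*.
\end{equation}

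Let $\cT_0=\cS_0$ and $\cT_{k+1}=\cT_k^*$. Thus, $\cT_k$ is the Schreier family of order $\omega\cdot k$ obtained when each $\omega\cdot(j+1)$ is approximated by $(\omega\cdot j+m)_m$. By (S2), $\cS_\infty\not\preceq\cT_k$. Using \eqref{far}, choose for each $n$ a $\cT_n$-weight $w_n$ with $w_n(\N)\ge n$, so that the supports $I_n$ satisfy $I_1<I_2<\cdots$.

Call a family $\cF$ \emph{slow} if for every $k\ge0$,
$$\cF|I_n\subset\cT_{n-k}\quad\text{for all sufficiently large }n.$$
If $\cF$ is slow, then so is $\cF^*$: apply \eqref{local} to $\cF|I_n\subset\cT_{n-k-1}$. Hence, $\cF^+$ is slow as well.

\begin{prop}\label{slow}
There is a Schreier system in which $\cS_\alpha$ is slow for every $\alpha<\omega_1$.
\end{prop}

\begin{proof}
We use transfinite recursion. The family $\cS_0$ is slow, and successor steps preserve slowness. Let $\lambda$ be a countable limit ordinal, and suppose that the families $\cS_\alpha$, $\alpha<\lambda$, are defined and slow.

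By Lemma \ref{nest} in the Appendix, there is a strictly increasing sequence $\xi_i\nearrow\lambda$ with $\cS_{\xi_i}\subset\cS_{\xi_{i+1}}$. Each $\cS_{\xi_i}^*$ is slow, so there are positive integers $n_1<n_2<\cdots$ such that
\begin{equation}\label{ni}
\cS_{\xi_i}^*|I_n\subset\cT_{n-i}\qquad(n\ge n_i).
\end{equation}
Let $i(m)$ be the largest $i$ with $\min I_{n_i}\le m$, and let $i(m)=1$ if there is no such $i$. Define
$$\lambda_m=\xi_{i(m)}+m.$$
Since $i(m)$ is nondecreasing and unbounded, $(\lambda_m)$ increases strictly to $\lambda$. Also,
$$\cS_{\lambda_m}=\cS_{\xi_{i(m)}}^{(m)}\subset\cS_{\xi_{i(m+1)}}^{(m+1)}=\cS_{\lambda_{m+1}}.$$
So we may use $(\lambda_m)$ to define $\cS_\lambda$.

Suppose that $n_i\le n<n_{i+1}$ and $\emptyset\ne E\in\cS_\lambda|I_n$. Choose $m\le E$ with $E\in\cS_{\lambda_m+1}$. As $m<\min I_{n_{i+1}}$, we have $i(m)\le i$. Hence,
$$m\le E\in\cS_{\xi_{i(m)}}^{(m+1)}\subset\cS_{\xi_i}^{(m+1)},$$
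and so $E\in\cS_{\xi_i}^*$. By \eqref{ni}, $E\in\cT_{n-i}$. The families $\cT_j$ increase, so $\cS_\lambda|I_n\subset\cT_{n-k}$ whenever $k\ge1$ and $n\ge n_k$. Thus, $\cS_\lambda$ is slow.
\end{proof}

In this system, $\cS_\alpha|I_n\subset\cT_n$ for all large $n$. Therefore, \eqref{goal} holds, which proves the first part of Theorem \ref{omega}.

\subsection{Arbitrary systems when $\mathfrak p>\omega_1$}

The hypothesis says the following: given $\aleph_1$ subsets of a countable set whose finite intersections are all infinite, some infinite set is contained, up to a finite set, in each of them.

Fix any Schreier system. For $\alpha<\omega_1$ and $k\in\N$, let $W_{\alpha,k}$ be the set of rational-valued $\cS_\alpha$-weights $w$ with $w(\N)\ge k$. These are subsets of one countable set. If $\cF$ is the union of finitely many families $\cS_\alpha$ with $\alpha<\omega_1$, then $\cS_\infty\not\preceq\cF$ by \eqref{order}. So there are $\cF$-weights of arbitrarily large mass, and we can make them rational by slightly decreasing their values. Hence, all finite intersections of the sets $W_{\alpha,k}$ are infinite.

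Take an infinite set that is almost contained in every $W_{\alpha,k}$, and list it without repetition as $(w_n)$. Then \eqref{goal} holds. The proof of Theorem \ref{omega} is complete. \qed

\subsection{Levels that are not attained}

For a basis, let $U$ and $D$ be the sets of those $\alpha\in\omega_1\cup\{\infty\}$ for which it is $\cS_\alpha$-unconditional and $\cS_\alpha$-democratic, respectively. Both are nonempty initial segments. Corollary \ref{pairs} covers the segments that have a largest element, and we can now treat the rest.

\begin{cor}
For every Schreier system, any two nonempty initial segments of $\omega_1\cup\{\infty\}$, both different from $[0,\omega_1)$, are the sets $U$ and $D$ of some quasi-greedy basis. For the systems in Theorem \ref{omega}, the segment $[0,\omega_1)$ is allowed as well.
\end{cor}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{mono}, it suffices to find, for each segment $I$, a family $\cF$ with the following two properties: $\cS_\alpha\preceq\cF$ for $\alpha\in I$, and $\cS_\nu\not\preceq\cF$ for the least $\nu\notin I$, if there is one. If $I$ has a largest element $\alpha$, take $\cS_\alpha$. If $I=[0,\omega_1)$, take $\cF_Z$ from Proposition \ref{criterion}.

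Let $I=[0,\lambda)$ for a countable limit ordinal $\lambda$, and let $\xi_k\nearrow\lambda$. By \eqref{order} and \eqref{far}, there is a weight $v_k$ for $\bigcup_{i\le k}\cS_{\xi_i}$ with $\supp v_k\in\cS_\lambda$ and $v_k(\N)\ge k$. Choose $N_i$ beyond the supports of $v_1,\dots,v_{i-1}$, and put
$$\cF=\cS_0\cup\bigcup_i\{E\in\cS_{\xi_i}:N_i<E\}.$$
Then $\cS_{\xi_i}\preceq\cF$ for all $i$. Every $v_k$ is an $\cF$-weight, so $\cS_\lambda\not\preceq\cF$.
\end{proof}

\section{Future research}

A Schreier system with a positive answer to (Q2) exists if $\mathfrak b=\omega_1$, and none exists if $\mathfrak p>\omega_1$. Our arguments do not decide whether such a system exists when $\mathfrak p=\omega_1<\mathfrak b$. By Proposition \ref{criterion}, this is a question about fractional covers alone.

Theorem \ref{cotype} shows that no superreflexive space has an $(\alpha,\beta)$-quasi-greedy basis with $1\le\beta<\omega_1$. Can all these pairs be realized in reflexive spaces? It would also be interesting to know which spaces can replace $\ell_2$ in Corollary \ref{compare}.

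\section{Appendix}

The following fact is known; see \cite[Section 2]{BCSZ}. We prove it to make clear that it uses only the approximating sequences chosen below $\lambda$.

\begin{lem}\label{nest}
Let $\lambda$ be a countable limit ordinal, and suppose that $\cS_\alpha$ is defined for all $\alpha<\lambda$. There is a strictly increasing sequence $\xi_i\nearrow\lambda$ with $\cS_{\xi_i}\subset\cS_{\xi_{i+1}}$ for all $i$.
\end{lem}

\begin{proof}
Let $\alpha\le\beta<\lambda$, take $N$ from (S1), and choose $r$ with $2^r\ge N$. We claim that $\cS_\alpha\subset\cS_{\beta+r}$. Let $E\in\cS_\alpha$. If $1\in E$, then $E=\{1\}$, by induction on $\alpha$. Otherwise, $2\le E$, and $E$ is a union of at most $2^r$ successive members of $\cS_\beta$. Joining these in consecutive pairs writes $E$ as a union of at most $2^{r-1}$ successive members of $\cS_{\beta+1}$. After $r$ such steps, we obtain the claim.

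Now take any $\zeta_i\nearrow\lambda$. Put $\xi_1=\zeta_1$ and $\xi_{i+1}=\max\{\xi_i+1,\zeta_{i+1}\}+r_i$, where the integer $r_i$ is supplied by the claim.
\end{proof}

\end{document}
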